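# A Lefschetz formula for real ordinary abelian varieties

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. The complex case. 3. Deligne modules. 4. Lattices at $p$. 5. The boundary. 6. The Lefschetz formula. 7. The size of the eigenvalues. 8. Further questions. Appendix A. Generic supercuspidal representations. Appendix B. Non-ordinary abelian varieties.

## 1. Introduction

**1.1.** Principally polarized complex abelian varieties of dimension $n$, with a level structure, are parametrized by an arithmetic quotient of Siegel space, of complex dimension $d=n(n+1)/2$. The points of its reduction modulo $p$ can be counted in two ways. Kottwitz [Ko] expressed their number by orbital integrals. The Lefschetz formula expresses it by the action of Frobenius on cohomology. The second expression is the one that gives a rational zeta function and a Riemann hypothesis.

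**1.2.** The real points of this variety form locally symmetric spaces for $\mathrm{GL}_n(\mathbb R)$ [GT1]. These have no reduction modulo $p$. Goresky and Tai [GT2] nevertheless proposed a set of ordinary $\mathbb F_q$-points for them: polarized Deligne modules with an involution that exchanges Frobenius and Verschiebung. They proved the analog of Kottwitz' formula. They asked whether their count has a rational zeta function interpretation, and whether real structures make sense beyond the ordinary case. The sequel [GT3] treats Dieudonné modules. No cohomological expression for such a count appears to be known.

**1.3.** This paper supplies one, in every dimension. Let $q=p^{2k}$, and fix a prime $\ell\equiv 3\pmod 4$ different from $p$. To each real principally polarized Deligne module $x$ whose Weil polynomial is separable modulo $\ell$ we attach an explicit sign $\operatorname{sg}(x)$, and we form
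$$R_k=\sum_x \frac{\operatorname{sg}(x)\,f(x)\,P(x)}{|\operatorname{Aut}x|}.$$
Here $f$ is any congruence condition prime to $p$, and $P$ may be any symmetric polynomial in the cosines of the Frobenius angles. We prove the following.

1. **Lefschetz formula and rationality** (Theorem 6.1). The number $R_k$ is a fixed linear combination of intersection numbers $\langle U^{k-1}y^-,y^+\rangle$. The classes $y^\pm$ are those of $\mathrm{GL}_n$ locally symmetric spaces in the Siegel variety of level $\Gamma_0(p)$, and $U$ is the Hecke operator $U_p$. Consequently $\sum R_kt^k$ is a rational function.
2. **Riemann hypothesis** (Theorem 7.3). For an explicit family of "cuspidal" weights $f$, the reciprocal poles come from cusp forms and have absolute value at most $p^{d/2}$. So $R_k=O(q^{d/4+\epsilon})$, although the number of Weil polynomials has order $q^{d/2}$ [DH].
3. **Non-vanishing** (Theorem 7.5). For every $n$, $p$ and $\ell$ there are cuspidal weights for which the series is not zero.

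For an involution that reverses a dynamical system, it is the series without a factor $1/k$ that enters the logarithm of the zeta function [KLP]. So (1) answers the first question for a signed form of the count.

Appendix B addresses the second question. The category of all abelian varieties over $\mathbb F_q$ has an autoequivalence exchanging Frobenius and Verschiebung exactly when $q=p$ or $p^2$.

**1.4.** The sum $R_k$ is not literally the count in [GT2], and nothing is claimed here about that unsigned count. Besides the signs, we require $q$ to be a square, we impose separability modulo $\ell$, and we allow polarizations that are positive for any CM type. Corollary 6.3 gives a version that involves only genuine polarizations, averaged over the embedding that defines Deligne's equivalence.

**1.5.** The idea of the proof is that Frobenius is $\sqrt q$ times a product of two real structures. These act by reflections on a chain of lattices at $p$, and the module is ordinary when the chain is straight. Straightness can be checked one step at a time, so it is encoded by powers of $U$. The condition at $\ell$ keeps the two real loci apart at the boundary.

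**1.6.** Relating Frobenius to Hecke fixed points in characteristic zero goes back to Ihara [Ih]. The noncompact Lefschetz formula for Hecke correspondences is due to Goresky and MacPherson [GM]. Intersections of fixed loci of involutions were studied by Rohlfs and Schwermer [RS]. For $n=1$, signed intersections of geodesics are well understood; see [Ri, DPV]. Counting symmetric periodic points by a matrix coefficient has a model in symbolic dynamics [KLP]. The condition at $\ell$ imitates the simple trace formula of Deligne and Kazhdan.

Sections 2–6 use only linear algebra and topology. Theorem 7.3 uses Arthur's classification, in the form stated in §7.4.

## 2. The complex case

**2.1.** Let $(W,\omega)$ be a real symplectic space of dimension $2n$. Let $\mathfrak h$ be the set of complex structures $J$ for which $\omega(u,Jv)$ is symmetric and positive definite. Each $J$ makes $W$ a Hermitian space, with form $(\,,)$ linear in the first variable.

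The tangent space $T_J\mathfrak h$ consists of the symmetric antilinear endomorphisms of $W$. We identify it with $\operatorname{Sym}^2_{\mathbb C}W$ by letting $ab$ act as $v\mapsto (a,v)b+(b,v)a$. This identification is equivariant for the unitary group. We orient $\mathfrak h$ so that $(v_1,\dots,v_d,iv_1,\dots,iv_d)$ is positive for every complex basis $(v_j)$.

**2.2.** A *real structure* on $W$ is an involution $\tau$ with $\tau^*\omega=-\omega$. Let $W^\tau$ be its fixed space and put
$$\mathfrak h^\tau=\{J\in\mathfrak h:\ \tau J=-J\tau\}.$$
Restricting $\omega(u,Jv)$ to $W^\tau$ identifies $\mathfrak h^\tau$ with the cone of positive definite forms on $W^\tau$. So an orientation of $W^\tau$ orients $\mathfrak h^\tau$. Since $\det\operatorname{Sym}^2=\det^{n+1}$, reversing the first orientation multiplies the second by $(-1)^{n+1}$.

**2.3. Lemma.** *Let $\tau,s$ be real structures such that $s\tau$ has $2n$ distinct eigenvalues, and let $J\in\mathfrak h^\tau\cap\mathfrak h^s$. Let $e^{i\theta_1},\dots,e^{i\theta_n}$, with $|\theta_j|<\pi$, be the eigenvalues of $s\tau$ on $(W,J)$. Then $1+s:W^\tau\to W^s$ is an isomorphism. If it preserves orientations, then $\mathfrak h^\tau$ and $\mathfrak h^s$ meet transversally at $J$ with index*
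$$\prod_{j\le j'}\operatorname{sgn}(\theta_j+\theta_{j'}).$$

*Proof.* The map $g=s\tau$ is unitary, $\tau$ is antilinear, and $\tau g\tau=g^{-1}$. Hence $\tau$ preserves each eigenline of $g$. Choose an orthonormal basis $e_j\in W^\tau$ with $ge_j=e^{i\theta_j}e_j$. The numbers $|\theta_j|$ are distinct and lie in $(0,\pi)$.

Let $u$ be the unitary map $e_j\mapsto e^{i\theta_j/2}e_j$. Then
$$s=u\tau u^{-1},\qquad (1+s)e_j=2\cos(\theta_j/2)\,ue_j .$$
So $u$ carries $\mathfrak h^\tau$ to $\mathfrak h^s$ and preserves orientations. The space $T_J\mathfrak h^\tau$ is the real span of the vectors $ie_je_{j'}$, and $u$ multiplies these by $e^{i(\theta_j+\theta_{j'})/2}$. The index is the sign of $\prod_{j\le j'}\sin\frac{\theta_j+\theta_{j'}}2$, which is nonzero. ∎

## 3. Deligne modules

**3.1.** Until Appendix B we put $r=p^k$ and $q=r^2$, with $k\ge1$.

A *Deligne module* is a free $\mathbb Z$-module $T$ of rank $2n$ with a semisimple endomorphism $F$ subject to three conditions. Its eigenvalues have absolute value $r$; exactly $n$ of them are $p$-adic units; and $V=qF^{-1}$ preserves $T$. An embedding $\varepsilon:W(\overline{\mathbb F}_p)\to\mathbb C$ identifies Deligne modules with ordinary abelian varieties over $\mathbb F_q$ [De]. There is a decomposition
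$$T\otimes\mathbb Z_p=T'\oplus T'',\qquad FT'=T',\quad FT''=qT''.$$

**3.2. Definition.** A *real module* $x=(T,F,\omega,\tau)$ consists of a Deligne module with separable characteristic polynomial, a unimodular alternating form $\omega$ with $\omega(Fu,v)=\omega(u,Vv)$, and an involution $\tau$ of $T$ with $\tau F\tau=V$ and $\tau^*\omega=-\omega$.

The space $T\otimes\mathbb R$ is free of rank one over $\mathbb R[F]\cong\mathbb C^n$. So there is a unique $J\in\mathfrak h$ commuting with $F$. It lies in $\mathbb R[F]$, and hence in $\mathfrak h^\tau$. Thus $\omega$ is a polarization for exactly one CM type. It comes from a polarization of the abelian variety when this type is the one, $\Phi_\varepsilon$, formed by the eigenvalues that are non-units at the place defined by $\varepsilon$ [Ho].

Put $s=F\tau/r$. This is a second real structure on $T\otimes\mathbb Q$, and $F=rs\tau$. Let $re^{i\theta_j}$, with $|\theta_j|<\pi$, be the eigenvalues of $F$ on $(T\otimes\mathbb R,J)$. Let $m(x)$ be the order of the torsion subgroup of $T/(r+F)T^\tau$.

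Finally, let $T_i$ be the lattice that equals $T'\oplus p^iT''$ at $p$ and equals $T$ at the other primes. The summands $T',T''$ are Lagrangian and are exchanged by $\tau$. It follows that $sT_k=T_k$.

**3.3. Lemma.** *The group $(r+F)T^\tau$ is a sublattice of index $m(x)$ in $T_k^{\,s}$, and $p\nmid m(x)$. If the characteristic polynomial of $F$ is separable modulo $\ell$, then $\ell\nmid m(x)$.*

*Proof.* On $T^\tau$ we have $r+F=r(1+s)$, so the image spans the fixed space of $s$ over $\mathbb Q$. This proves the first claim away from $p$.

At $p$ we have $T^\tau\otimes\mathbb Z_p=\{t+\tau t:t\in T'\}$. The map $r+F$ is invertible on $T'$ and sends $T''$ into $rT''$. So the image lies in $T_k$ and projects isomorphically onto $T'$. It is therefore saturated at $p$ in both $T$ and $T_k$.

A symplectic matrix with separable characteristic polynomial does not have the eigenvalue $-1$. In the last case, then, $r+F$ is invertible modulo $\ell$. ∎

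When the characteristic polynomial is separable modulo $\ell$ we define, using the Legendre symbol,
$$\operatorname{sg}(x)=\left(\frac{m(x)}{\ell}\right)^{n+1}\prod_{j\le j'}\operatorname{sgn}(\theta_j+\theta_{j'}).\tag{3.3.1}$$

**3.4. Weights.** Let $N$ be a multiple of $\ell$ that is prime to $p$. Consider triples $(\bar\omega,\bar\tau,\bar s)$, where $\bar\omega$ is a perfect alternating form on $(\mathbb Z/N)^{2n}$ and $\bar\tau,\bar s$ are involutions that change its sign. A *congruence weight* is a complex function $f$ on the isomorphism classes of such triples which vanishes unless $\bar s\bar\tau$ has separable characteristic polynomial modulo $\ell$.

Let $\mathcal S$ be the variety of real structures on the standard symplectic space $(\mathbb Q^{2n},\omega_0)$. A *polynomial weight* is a regular function $P$ on $\mathcal S\times\mathcal S$ that is invariant under simultaneous conjugation by $\mathrm{GSp}_{2n}$. Every symmetric polynomial in the $\cos\theta_j$ is an example.

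Let $f(x)$ and $P(x)$ be the values on $(\omega,\tau,s)$. The *signed count* is the sum over isomorphism classes of real modules over $\mathbb F_q$,
$$R_k=R_k(f,P)=\sum_x\frac{\operatorname{sg}(x)f(x)P(x)}{|\operatorname{Aut}x|}.\tag{3.4.1}$$
The proof of Theorem 6.1 will show that the sum is finite.

## 4. Lattices at $p$

**4.1. Chains.** A *chain of length $k$* is a sequence of lattices $T_0\supset\dots\supset T_k$ in a rational symplectic space of dimension $2n$ such that $p^{-i}\omega$ is unimodular on $T_i$, such that $pT_i\subset T_{i+1}$, and such that
$$T_{i+1}+pT_{i-1}=T_i\qquad(0<i<k).\tag{4.1.1}$$

Let $X_k$ be the space of isomorphism classes of chains equipped with a point $J\in\mathfrak h$ and a symplectic similitude $\beta:T_0/N\to(\mathbb Z/N)^{2n}$. It is a finite union of quotients of $\mathfrak h$ by neat arithmetic groups. The space $X=X_1$ is the Siegel variety of level $\Gamma(N)\cap\Gamma_0(p)$.

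The first and last steps of a chain define finite coverings $\mathrm{pr}_1,\mathrm{pr}_2:X_k\to X$. For the last step we use the form $p^{1-k}\omega$ and the identification $T_{k-1}/N=T_0/N$. Let $U=\mathrm{pr}_{2*}\mathrm{pr}_1^*$ for $k=2$. This is the usual operator $U_p$, of degree $p^d$. Condition (4.1.1) involves only three consecutive lattices, so $X_{k+1}=X_k\times_XX_2$. Hence for $X_k$ we have
$$\mathrm{pr}_{2*}\mathrm{pr}_1^*=U^{k-1}.\tag{4.1.2}$$

**4.2. Two real loci.** Let $\bar\tau,\bar s$ be involutions of $(\mathbb Z/N)^{2n}$ with multiplier $-1$, and let $c\in(\mathbb Z/N)^\times$.

Let $Y^-(c,\bar\tau)\subset X$ be the set of points with $\beta_*\omega=c\,\omega_0$ for which there is a real structure $\tau$ satisfying
$$J\in\mathfrak h^\tau,\qquad \tau T_0=T_0,\qquad T_1+\tau T_1=T_0,\qquad\beta_*\tau=\bar\tau .$$
Let $Y^+(\bar s)\subset X$ be the set of points for which there is a real structure $s$ satisfying
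$$J\in\mathfrak h^s,\qquad sT_1=T_1,\qquad pT_0+psT_0=T_1,\qquad\beta_*s=\bar s .$$

In each case the real structure is unique. Indeed, the product of two of them is an isometry of a Euclidean lattice that is trivial modulo $\ell$, and so is the identity. The preimage of $Y^\pm$ in $\mathfrak h$ is therefore a locally finite disjoint union of cones as in §2.2. Thus $Y^\pm$ is a closed submanifold of real dimension $d$, whose components are locally symmetric spaces for $\mathrm{GL}_n(\mathbb R)$.

To orient these manifolds, fix a basis of each $n$-dimensional subspace of $\mathbb F_\ell^{2n}$. Call a $\mathbb Z$-basis of $T_0^\tau$, or of $T_1^{\,s}$, *positive* if its image under $\beta$ modulo $\ell$ has square determinant with respect to the fixed basis. Since $-1$ is not a square modulo $\ell$, this is an orientation. By §2.2 it orients $Y^\pm$.

Call $(\bar\tau,\bar s)$ *regular* if $\bar s\bar\tau$ has separable characteristic polynomial modulo $\ell$. In that case $1+\bar s$ maps the fixed space of $\bar\tau$ in $\mathbb F_\ell^{2n}$ isomorphically to that of $\bar s$. Let $\kappa(\bar\tau,\bar s)=\pm1$ be the Legendre symbol of its determinant in the fixed bases.

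**4.3. Proposition.** *Let $(\bar\tau,\bar s)$ be regular. The points of*
$$\mathrm{pr}_1^{-1}Y^-(c,\bar\tau)\ \cap\ \mathrm{pr}_2^{-1}Y^+(\bar s)\ \subset X_k$$
*correspond bijectively to isomorphism classes of pairs $(x,\beta)$, where $x$ is a real module over $\mathbb F_q$ and $\beta$ takes $(\omega,\tau,s)$ to $(c\,\omega_0,\bar\tau,\bar s)$. The intersection is transverse, with index $\kappa(\bar\tau,\bar s)^{n+1}\operatorname{sg}(x)$.*

*Proof.* Given $(x,\beta)$, take $J$ and $T_0,\dots,T_k$ as in §3.2. At $p$, the map $\tau$ exchanges $T'$ with $T''$, and $s$ exchanges $T'$ with $rT''$. So this is a point of the intersection.

Conversely, take a point of the intersection, with real structures $\tau$ on $T_0$ and $s$ on $T_k$. Put $F=rs\tau$, and extend the chain by reflection:
$$T_{-i}=p^{-i}\tau T_i,\qquad T_{k+i}=p^isT_{k-i}\qquad(0\le i\le k).$$
The two reflections preserve relation (4.1.1). At $i=0$ and $i=k$ that relation is part of the definition of $Y^-$ and $Y^+$. So it holds for $-k<i<2k$.

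We also have $FT_i=T_{i+2k}$ for $-k\le i\le0$. Use this equation to define $T_i$ for all $i\in\mathbb Z$. Then (4.1.1) holds for every $i$. Induction on $j$ gives $T_j+pT_i=T_{i+1}$ for $j>i$, and then induction on $i$ gives
$$T_j+p^iT_0=T_i\qquad(0\le i\le j).\tag{4.3.1}$$

Now $F$ and $qF^{-1}=\tau F\tau$ preserve $T_0$. The map $s\tau$ is unitary for $J$, so $F$ is semisimple with eigenvalues of absolute value $r$. By (4.3.1), $F^jT_0+pT_0=T_1$ for all $j\ge1$. Thus every power of $F$ has rank $n$ modulo $p$, and exactly $n$ eigenvalues are units. So $x=(T_0,F,\omega,\tau)$ is a real module.

The two constructions are inverse to each other. The module determines $J$ by §3.2, and it determines the chain because $T_i=FT_0+p^iT_0$ for $0\le i\le k$, by (4.3.1).

It remains to find the index. By Lemma 3.3, the map $r(1+s):T_0^\tau\to T_k^{\,s}$ has determinant $\delta\,m(x)$ in positive bases, with $\delta=\pm1$. Reducing modulo $\ell$ gives
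$$\delta\left(\frac{m(x)}\ell\right)=\left(\frac r\ell\right)^n\kappa(\bar\tau,\bar s).$$
By §2.2 and Lemma 2.3 the index is $\delta^{n+1}\prod_{j\le j'}\operatorname{sgn}(\theta_j+\theta_{j'})$. Since $n(n+1)$ is even, this equals $\kappa^{n+1}\operatorname{sg}(x)$. ∎

## 5. The boundary

**5.1.** Let $\overline X$ be the Borel–Serre compactification [BS]. Its boundary faces are indexed by nonempty flags of nonzero rational isotropic subspaces $I$. The closure of a face is the union of the faces with finer flags. Each $I$ has a reduction $\bar I\subset\mathbb F_\ell^{2n}$, the image of $I\cap T_0$ under $\beta$.

For an involution $\bar\tau$, let $\partial(\bar\tau)$ be the union of the faces whose flag contains some $I$ with $\bar\tau\bar I\ne\bar I$. This is a closed set.

The maps $\mathrm{pr}_1,\mathrm{pr}_2$ extend to coverings $\overline X_k\to\overline X$. The two preimages of $\partial(\bar\tau)$ coincide, because a chain is constant at $\ell$. Hence $U$ acts on the cohomology of the pair $(\overline X,\partial(\bar\tau))$, and (4.1.2) holds there.

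**5.2. Lemma.**

1. *The closure of $Y^-(c,\bar\tau)$ does not meet $\partial(\bar\tau)$. The closure of $Y^+(\bar s)$ does not meet $\partial(\bar s)$.*
2. *If $(\bar\tau,\bar s)$ is regular, then $\partial(\bar\tau)\cup\partial(\bar s)=\partial\overline X$.*

*Proof.* (1) Let points of $Y^-$ converge to a boundary point. Lift them to points $J_\nu\in\mathfrak h^{\tau_\nu}$ converging to a face of the Borel–Serre enlargement of $\mathfrak h$. Add to the flag of that face the orthogonal complements of its members, obtaining a filtration $I_1\subset I_2\subset\cdots$ of $T_0\otimes\mathbb Q$. Split this filtration, and write $v=\sum v_i$.

In horospherical coordinates, convergence to the face implies that the norm defined by $J_\nu$ is uniformly comparable to
$$\sum_i t_{i,\nu}|v_i|,\qquad\text{with } t_{i+1,\nu}/t_{i,\nu}\to\infty .$$
A fixed basis of $I_i\cap T_0$ therefore has norms $O(t_{i,\nu})$. Every vector of $T_0$ outside $I_i$ has norm at least a constant times $t_{i+1,\nu}$. Since $\tau_\nu$ is an isometry preserving $T_0$, it preserves each $I_i$ once $\nu$ is large. So $\bar\tau$ preserves each $\bar I_i$. The same argument, with $T_1$ in place of $T_0$, applies to $Y^+$.

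(2) Suppose that a nonzero subspace $\bar I$ is stable under both involutions. Over $\overline{\mathbb F}_\ell$ it contains an eigenline of $\bar s\bar\tau$, say for the eigenvalue $\lambda$. Applying $\bar\tau$ shows that it also contains the eigenline for $\lambda^{-1}$. These two lines pair nontrivially, so $\bar I$ is not isotropic. ∎

**5.3. Cohomology classes.** Fix a polynomial weight $P$. The functions $P(\tau,\cdot)$ span a finite-dimensional representation $E$ of $\mathrm{PGSp}_{2n}$. It defines a local system on $X$, also written $E$, with $\mathrm{pr}_1^*E=\mathrm{pr}_2^*E$. The vector $P(\tau,\cdot)$ is a flat section of $E$ over $Y^-$. Evaluation at $s$ is a flat section of $E^\vee$ over $Y^+$. These two sections pair to $P(\tau,s)$.

An open subset of a manifold with boundary is homotopy equivalent to its interior. So for $Y=Y^\pm$ we have
$$H^d(X,X-Y)=H^d(\overline X,\overline X-\overline Y)$$
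with any local coefficients. By Lemma 5.2(1), the Thom classes multiplied by these flat sections give classes
$$y^-(c,\bar\tau)\in H^d(\overline X,\partial(\bar\tau);E),\qquad y^+(\bar s)\in H^d(\overline X,\partial(\bar s);E^\vee).$$
For a regular pair, Lemma 5.2(2) shows that the cup product of these two groups lands in $H^{2d}(\overline X,\partial\overline X;\mathbb C)$. Integration gives a pairing $\langle\ ,\ \rangle$. We normalize its sign so that a transverse intersection point contributes its index.

## 6. The Lefschetz formula

**6.1. Theorem.** *For every congruence weight $f$, every polynomial weight $P$ and every $k\ge1$,*
$$R_k(f,P)=\frac1{|\mathrm{GSp}_{2n}(\mathbb Z/N)|}\sum_{c,\bar\tau,\bar s}f(c\,\omega_0,\bar\tau,\bar s)\,\kappa(\bar\tau,\bar s)^{n+1}\,\big\langle U^{k-1}y^-(c,\bar\tau),\,y^+(\bar s)\big\rangle,$$
*where $(\bar\tau,\bar s)$ runs over the regular pairs. In particular $\sum_{k\ge1}R_kt^k$ is a rational function. Its reciprocal poles are eigenvalues of $U$ on the spaces $H^d(\overline X,\partial(\bar\tau);E)$.*

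**6.2. Explanation and proof.** The sum on the right runs over the possible reductions of a module modulo $N$. Each intersection number counts the modules with one such reduction.

Fix $(c,\bar\tau,\bar s)$. By (4.1.2) and the projection formula,
$$\langle U^{k-1}y^-,y^+\rangle=\langle\mathrm{pr}_1^*y^-,\mathrm{pr}_2^*y^+\rangle_{X_k}.$$
The classes on the right are supported on the closures of $\mathrm{pr}_1^{-1}Y^-$ and $\mathrm{pr}_2^{-1}Y^+$ in $\overline X_k$. By Lemma 5.2 these closures have no common boundary point. Their intersection is therefore a compact subset of $X_k$. It is transverse by Proposition 4.3, hence finite. The cup product is supported on this finite set, so
$$\langle U^{k-1}y^-,y^+\rangle=\kappa^{n+1}\sum_{(x,\beta)}\operatorname{sg}(x)P(x).$$

The group $\operatorname{Aut}x$ preserves a positive definite form, so it is finite and acts freely on the level structures. Each $x$ thus gives $|\mathrm{GSp}_{2n}(\mathbb Z/N)|/|\operatorname{Aut}x|$ classes of pairs $(x,\beta)$. Multiplying by $f\kappa^{n+1}$ and summing gives the formula.

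The cohomology spaces are finite-dimensional and do not depend on $k$. This gives rationality. ∎

The next statement involves only genuine polarizations. Let $R_k^\varepsilon$ be the part of (3.4.1) coming from $\Phi_\varepsilon$-positive modules. It is a signed count of principally polarized ordinary abelian varieties with real structure, in the sense of [GT2]. It depends on $\varepsilon$ only through a place of $\overline{\mathbb Q}$, and $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on these places.

**6.3. Corollary.** *Suppose that, on the support of $f$, the characteristic polynomial of $\bar s\bar\tau$ is irreducible modulo one prime factor of $N$, and is a product of one irreducible quadratic and distinct linear factors modulo another. Then, for the Haar probability measure,*
$$\int_{\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)}R_k^{\sigma\varepsilon}\,d\sigma=2^{-n}R_k .$$
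*So these averages also have a rational generating function.*

*Proof.* The Galois group of a Weil polynomial that occurs is transitive and contains a transposition. It preserves the pairing of each root with its complex conjugate, so the transposition exchanges two conjugate roots. By transitivity all $n$ such transpositions occur. Hence $\Phi_{\sigma\varepsilon}=\sigma\Phi_\varepsilon$ takes each of the $2^n$ possible values with probability $2^{-n}$. ∎

**6.4. The case $n=1$.** Take $p\ge5$, $\ell=3$, $N=6$ and $P=1$. Choose $f$ to select the modules with $\omega=\omega_0$, $\tau=\operatorname{diag}(1,-1)$ and
$$F=\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad a\equiv0,\quad c\equiv r\pmod 3 .$$
The sign is $\operatorname{sgn}c$, and summing over the divisors $c$ of $q-a^2$ gives
$$R_k=\frac1{12}\left(\frac r3\right)\#\{(a,u,v)\in\mathbb Z^3:\ a^2+u^2+uv+v^2=p^{2k},\ \ 3\mid a,\ \ p\nmid a\}.$$
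For $p=5$ this gives $R_1=-1$ and $R_2=15$. Here the theorem reduces to a recurrence of the classical kind for representations of squares by a ternary form.

## 7. The size of the eigenvalues

**7.1. Cuspidal weights.** Let $N=\ell^2M$ with $M$ prime to $p\ell$. Put
$$f_0(x)=\begin{cases}\exp\big(2\pi i\operatorname{tr}(\bar s\bar\tau)/\ell^2\big)&\text{if }F-V\text{ has irreducible characteristic polynomial mod }\ell,\\[2pt]0&\text{otherwise,}\end{cases}$$
where $\operatorname{tr}(\bar s\bar\tau)=r^{-1}\operatorname{tr}F$ is read modulo $\ell^2$. In the first case $F$ generates a field of degree $2n$ modulo $\ell$, so $f_0$ is a congruence weight. A *cuspidal weight* is a product $f_0f_1$, where $f_1$ is any function of the isomorphism class of the triple modulo $\ell M$.

The group $\Delta=1+\ell\,\mathfrak{sp}_{2n}(\mathbb F_\ell)\subset\mathrm{Sp}_{2n}(\mathbb Z/\ell^2)$ acts on $\overline X$ through $\beta$. It commutes with $U$ and preserves each set $\partial(\bar\tau)$. For $\xi\in\mathfrak{sp}_{2n}(\mathbb F_\ell)$ define a character of $\Delta$ by
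$$\psi_\xi(1+\ell Z)=\exp\big(2\pi i\operatorname{tr}(Z\xi)/\ell\big).$$
Call $\xi$ *irreducible* if its characteristic polynomial is irreducible.

**7.2. Lemma.** *Let $\xi$ be irreducible, and let $B$ be a closed $\Delta$-stable union of boundary faces. Then $\psi_\xi$ does not occur in $H^*(B;E)$.*

*Proof.* It suffices to treat the compactly supported cohomology of the $\Delta$-orbit of one open face. Let $\mathcal N$ be the unipotent radical of the stabilizer of its flag. Let $\mathfrak n\subset\mathfrak{sp}_{2n}(\mathbb F_\ell)$ be the corresponding nilradical for the reduced flag.

By strong approximation in $\mathcal N$, each element of $1+\ell\mathfrak n$ acts through an element of $\mathcal N(\mathbb Q)$. The face is a bundle of compact nilmanifolds, and such an element preserves each fiber. It acts trivially on the cohomology of the fiber, which is the Lie algebra cohomology of $\mathcal N$ by the theorem of Nomizu and van Est. By the Leray spectral sequence, the finite group $1+\ell\mathfrak n$ acts trivially on the compactly supported cohomology of the face.

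So every character of $\Delta$ that occurs is trivial on some $1+\ell\mathfrak n$. If $\psi_\xi$ had this property, then $\xi$ would lie in $\mathfrak n^\perp$ and would preserve the reduced flag. This is impossible for irreducible $\xi$. ∎

**7.3. Theorem.** *Let $f$ be a cuspidal weight and $P$ any polynomial weight. Every reciprocal pole $\alpha$ of $\sum R_kt^k$ satisfies $|\alpha|\le p^{d/2}$. Hence, for some $C$,*
$$R_k=O\big(k^Cq^{d/4}\big).$$
*More precisely, $\alpha$ arises from a cuspidal automorphic representation $\pi$ of $\mathrm{Sp}_{2n}$ that is tempered at $p$. If $\pi_p$ is unramified, with Satake parameters $t_1^{\pm1},\dots,t_n^{\pm1},1$, then*
$$\alpha^2=\zeta\,p^d\,t_1^{\pm1}\cdots t_n^{\pm1}$$
*for some root of unity $\zeta$ and some choice of signs. In that case $|\alpha|=p^{d/2}$.*

Up to a Tate twist, these Satake parameters are the eigenvalues of Frobenius in the $(2n+1)$-dimensional Galois representation attached to $\pi$.

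**7.4. Explanation and proof.** The weight $f_0$ removes the boundary cohomology and forces a generic component at $\ell$. Genericity at $\ell$ then gives temperedness at $p$, by the following results.

- **(a)** A discrete automorphic representation $\pi$ of $\mathrm{Sp}_{2n}$ has a parameter $\boxplus_i\,\Pi_i[d_i]$, where the $\Pi_i$ are self-dual cuspidal representations of general linear groups. Each $\pi_v$ lies in the local packet of this parameter, and the infinitesimal characters correspond. The packet of a tempered local parameter consists of tempered representations. See [Ar, Theorems 1.5.1 and 1.5.2]; the inputs left open there are supplied by [AGIKMS] and [HD].
- **(b)** If a local packet at a finite place contains a generic representation, then all $d_i$ equal $1$ [HLL].
- **(c)** A self-dual cuspidal representation of $\mathrm{GL}_m$ over $\mathbb Q$ that is regular algebraic, up to a twist by a power of $|\det|$, is tempered at every finite place. See [Ca] and [BLGGT, Theorem 2.1.1].

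Fix $(c,\bar\tau)$ in Theorem 6.1, and let $z$ be the sum of the classes $f\kappa^{n+1}y^+(\bar s)$ over one $\Delta$-conjugacy class of $\bar s$. Put $\xi=\bar s\bar\tau-\bar\tau\bar s$ modulo $\ell$. We may assume that $\xi$ is irreducible, since otherwise $z=0$.

An element $\delta=1+\ell Z$ carries $y^+(\bar s)$ to $y^+(\delta\bar s\delta^{-1})$, because the orientations depend only on $\beta$ modulo $\ell$. Also
$$\operatorname{tr}(\delta\bar s\delta^{-1}\bar\tau)\equiv\operatorname{tr}(\bar s\bar\tau)+\ell\operatorname{tr}(Z\xi)\pmod{\ell^2}.$$
Therefore $\Delta$ acts on $z$ by $\psi_\xi^{-1}$, and only the $\psi_\xi$-component of $y^-$ pairs with $z$.

So $\alpha$ is an eigenvalue of $U$ on the $\psi_\xi$-eigenspace of $H^d(\overline X,\partial(\bar\tau);E)$, for some irreducible $\xi$. By Lemma 7.2 this eigenspace agrees with those of $H^d_c(X;E)$ and $H^d(X;E)$. It therefore lies in the interior cohomology, which is accounted for by the discrete spectrum [Bo].

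Let $K_0\subset\mathrm{Sp}_{2n}(\mathbb Z_p)$ be the Siegel parahoric subgroup, and let $\mathcal T$ be the Hecke operator of $K_0\operatorname{diag}(p^{-1}I,pI)K_0$. Rescaling the last step of a chain of length $3$ by $p^{-1}$ shows that $U^2$ is the product of $\mathcal T$ and a commuting operator of finite order, which multiplies $\beta$ by a scalar.

Thus, up to a root of unity, $\alpha^2$ is an eigenvalue of $\mathcal T$ on $\pi_p^{K_0}$ for some discrete $\pi$. Here $\pi_\infty$ has the infinitesimal character of a finite-dimensional representation, and $\pi_\ell$ contains a character $\psi_\xi$ with $\xi$ irreducible.

By Lemma A.1, $\pi_\ell$ is supercuspidal and generic. So $\pi$ is cuspidal, and by (b) all $d_i$ equal $1$. The infinitesimal character consists of $2n+1$ distinct integers, so (c) applies to each $\Pi_i$. By (a), $\pi_p$ is tempered.

Finally we use [Cs, §4]. A nonzero eigenvalue of $\mathcal T$ is $p^d$ times the value, at a contracting element, of a central exponent of the normalized Jacquet module of $\pi_p$ along the Siegel parabolic. For tempered $\pi_p$ these values have absolute value at most $1$. For unramified $\pi_p$ they are among the products $\prod t_j^{\pm1}$. ∎

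**7.5. Theorem.** *For every $n$, $p$ and $\ell$ there is a cuspidal weight $f$ such that $\sum R_k(f,1)\,t^k\ne0$.*

*Proof.* We first construct a module $x$ with $f_0(x)\ne0$.

Let $\gamma\in\mathbb F_{\ell^{2n}}^\times$ have order $\ell^n+1$. We claim that $\gamma-\gamma^{-1}$ has degree $2n$ over $\mathbb F_\ell$. Otherwise $\gamma^{\ell^j}$ equals $\gamma$ or $-\gamma^{-1}$ for some $1\le j\le n$. The first equality is excluded by the order of $\gamma$. The second fails for $j=n$, since $\gamma^{\ell^n}=\gamma^{-1}$. It fails for $j<n$, since then $2(\ell^j+1)<\ell^n+1$.

Choose a monic $h\in\mathbb Z[y]$ with $n$ distinct real roots and with $p\nmid h(0)$, whose reduction modulo $\ell$ is the minimal polynomial of $\gamma+\gamma^{-1}$. For example, add a suitable fixed polynomial of degree less than $n$ to $\prod_{j=1}^n(y-jD)$, where $D$ is a large multiple of $p\ell$. Choose $k$ so that $r\equiv1\pmod\ell$ and the roots of $h$ lie in $(-2r,2r)$. Put
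$$A=\mathbb Z[y]/(h),\qquad T=A[F]/(F^2-yF+q).$$
Let $\tau$ be the $A$-algebra involution $F\mapsto y-F$. Let $\omega(a+bF,a'+b'F)$ be the coefficient of $y^{n-1}$ in $ab'-a'b\in A$. This form is unimodular. Over $A$, the maps $F$ and $\tau$ have determinants $q$ and $-1$. The characteristic polynomial of $F$ is $t^nh(t+q/t)$, which is congruent to $t^nh(t)$ modulo $p$. So $x=(T,F,\omega,\tau)$ is a real module, and $f_0(x)\ne0$.

For this $k$ only finitely many modules $x'$ have $f_0(x')\ne0$. If such an $x'$ is not isomorphic to $x$ over $\mathbb Z_v$ for some prime $v\nmid p\ell$, then by compactness it is not isomorphic to $x$ modulo some power of $v$. Choose one such prime power for each of these $x'$, and let $M$ be their product. Let $f_1$ be the characteristic function of the class of $x$ modulo $M$, and put $f=f_0f_1$.

Every $x'$ that contributes to $R_k(f,1)$ is now isomorphic to $x$ over $\mathbb Z_v$ for all $v\nmid p\ell$. In particular it has the same Weil polynomial, so $f_0(x')=f_0(x)$. By Lemma 3.3, also $m(x')=m(x)$.

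The algebra $L=\mathbb Q[F]$ is a CM field. Choosing $\tau$-fixed generators identifies both rational modules with $L$. The involutions become complex conjugation, and the forms become $\operatorname{Tr}(\eta u\bar v)$ and $\operatorname{Tr}(\eta'u\bar v)$. The local isomorphisms show that $\eta'/\eta$ is a square at almost every place of the real subfield $L^+$. It is therefore a square in $L^+$. So $x$ and $x'$ are isomorphic over $\mathbb Q$, and they have the same angles $\theta_j$.

Every term of $R_k(f,1)$ is thus a positive multiple of $\operatorname{sg}(x)f_0(x)$, and the sum is not zero. ∎

## 8. Further questions

**8.1.** For odd powers of $p$, the second real locus should be replaced by one attached to a unitary group for $\mathbb Q(\sqrt p)$. For even $n$ we do not have an explicit rule for orienting it.

**8.2.** Without separability modulo $\ell$ the two real loci can meet at the boundary. One would like a formula with boundary terms, as in [GM].

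**8.3.** The eigenvalues found here belong to forms on $\mathrm{Sp}_{2n}$ that pair nontrivially with the $\mathrm{GL}_n$ cycles. We do not know a point count that detects the non-self-dual cusp forms in the cohomology of $\mathrm{GL}_n$ itself.

## Appendix A. Generic supercuspidal representations

The following lemma is a special case of constructions of Gérardin [Ge] and of DeBacker and Reeder [DR]. We include a proof that is valid for every odd $\ell$. Let $K=\mathrm{Sp}_{2n}(\mathbb Z_\ell)$, and let $K_1$ be the kernel of reduction modulo $\ell$. Regard $\psi_\xi$ as a character of $K_1$.

**A.1. Lemma.** *If $\xi$ is irreducible, then every irreducible smooth representation $\pi$ of $\mathrm{Sp}_{2n}(\mathbb Q_\ell)$ that contains $\psi_\xi$ is supercuspidal and generic.*

*Proof.* The exponential map identifies $\ell\,\mathfrak{sp}_{2n}(\mathbb Z_\ell)$ with $K_1$, and the trace form is perfect on $\mathfrak{sp}_{2n}(\mathbb Z_\ell)$. So an element $g$ that intertwines $\psi_\xi$ conjugates one lift of $\xi$ to another.

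Each lift generates the ring of integers of an unramified field of degree $2n$. It therefore preserves only the lattices $\ell^j\mathbb Z_\ell^{2n}$. Hence $g$ lies in the group $K_\xi\subset K$ of elements whose reduction commutes with $\xi$.

The quotient $K_\xi/K_1$ is cyclic of order $\ell^n+1$. So $\pi$ contains a character $\chi$ of $K_\xi$ extending $\psi_\xi$. Only $K_\xi$ intertwines $\chi$. The compact induction of $\chi$ is therefore irreducible and supercuspidal, and it equals $\pi$.

Identify $\mathbb F_\ell^{2n}$ with the field $\mathbb F_\ell[\xi]$, so that the symplectic form is $\operatorname{Tr}(\eta u\bar v)$ with $\bar\eta=-\eta$. The minimal polynomial $\varphi$ of $\xi$ is even. Since the norm is surjective, we can choose $v$ with $\eta v\bar v=1/\varphi'(\xi)$.

Euler's formula gives $\operatorname{Tr}(\xi^j/\varphi'(\xi))=0$ for $0\le j\le2n-2$. So the spans of $v,\xi v,\dots,\xi^{i-1}v$ form a complete symplectic flag. For this flag, $\xi$ is an element of the Borel subalgebra plus a nonzero vector in each negative simple root space.

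Lift the flag to $\mathbb Z_\ell$, and let $\mathcal N$ be the unipotent radical of its stabilizer. Then $\mathcal N\cap K_\xi=\mathcal N\cap K_1$, and on this group $\chi$ agrees with a generic character of $\mathcal N(\mathbb Q_\ell)$. Mackey's formula now gives a nonzero Whittaker functional on $\pi$. ∎

## Appendix B. Non-ordinary abelian varieties

On Deligne modules, the functor $(T,F)\mapsto(T,V)$ is an autoequivalence that takes Frobenius to Verschiebung. It underlies the definition of a real structure in [GT2].

**B.1. Theorem.** *Let $q=p^a$. The category of abelian varieties over $\mathbb F_q$ has an additive autoequivalence $\mathsf c$ with $\mathsf c(F_A)=V_{\mathsf c(A)}$ for all $A$ if and only if $a\le2$.*

*For $a\ge3$ there is a simple $A$ such that no automorphism of the ring $\operatorname{End}(A)\otimes\mathbb Q$ takes $F$ to $V$.*

*Proof.* We use Honda–Tate theory [Ta]. For each conjugacy class of Weil numbers $\pi$ choose a simple variety $A_\pi$. Its endomorphism algebra $D$ is a central division algebra over $L=\mathbb Q(\pi)$. Its invariant at $v\mid p$ is $f_v\operatorname{ord}_v(\pi)/a$, where $f_v$ is the residue degree. Its invariants at the other finite places are zero.

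Suppose $a\ge3$, and let $\pi$ be a root of $t^2+pt+q$. Then $p$ splits in $L$, and the two invariants are $1/a$ and $-1/a$. They are different, so complex conjugation on $L$ does not extend to $D$. If $\mathsf c$ existed, then $\mathsf c(A_\pi)$ would be simple with the same Weil number, hence isogenous to $A_\pi$. So $\mathsf c$ would give such an extension, which is a contradiction.

Now suppose $a\le2$. Conjugate places have opposite invariants, and these lie in $\frac12\mathbb Z/\mathbb Z$. So complex conjugation extends to an automorphism $\iota$ of $D$. Together, these automorphisms define an autoequivalence of the semisimple isogeny category. It fixes each $A_\pi$ and takes $F$ to $V$. We must extend it to lattices.

The Frobenius of $W(\mathbb F_q)$ is its own inverse. So the Dieudonné ring $\mathcal E=W(\mathbb F_q)[\mathcal F,\mathcal V]$ has an automorphism $j$ that fixes $W(\mathbb F_q)$ and exchanges $\mathcal F$ with $\mathcal V$.

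Let $M_v$ be the rational Tate module of $A_\pi$ for a prime $v\ne p$, and its rational covariant Dieudonné module for $v=p$. It is free over $L\otimes\mathbb Q_v$. The action of $D$, together with that of $\mathcal E$ when $v=p$, makes it a module over an Azumaya algebra with center $L\otimes\mathbb Q_v$. Such modules are determined by their ranks. Hence there is a bijection $\phi_v$ of $M_v$ that is semilinear for $\iota$, and also for $j$ when $v=p$.

For almost all $v$, the order $\operatorname{End}(A_\pi)\otimes\mathbb Z_v$ is $\iota$-stable and is a matrix algebra over $\mathcal O_L\otimes\mathbb Z_v$. For those $v$ we can choose $\phi_v$ to preserve the Tate module.

An abelian variety is equivalent to a finite sum of varieties $A_\pi$ in the isogeny category together with a lattice in each realization. The lattice must be stable under $F^{\pm1}$ for $v\ne p$, stable under $\mathcal E$ for $v=p$, and standard for almost all $v$. Morphisms are the rational morphisms that preserve these lattices. Applying the maps $\phi_v$ to the lattices and $\iota$ to the morphisms preserves all these conditions, and it defines $\mathsf c$. ∎

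We do not claim that this $\mathsf c$ is an involution or that it respects polarizations.
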